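\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\forces}{\Vdash}
\newcommand{\res}{\restriction}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\ITP}{\mathsf{ITP}}
\newcommand{\SATP}{\mathsf{SATP}}
\newcommand{\BT}{\mathsf{BT}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
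\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Lev}{Lev}

\title{The Tree Property at $\aleph_n$ and Arbitrary c.c.c.\ Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
From a weakly compact cardinal we construct a model in which there are no
$\aleph_2$-Aronszajn trees and no c.c.c.\ forcing adds one. The large cardinal
hypothesis is optimal. From infinitely many supercompact cardinals we construct a
model in which, for every $n<\omega$, the super tree property holds at
$\aleph_{n+2}$ and is preserved by every $\aleph_{n+1}$-c.c.\ forcing.
\end{abstract}

\section{Introduction}

The \emph{tree property} $\TP(\kappa)$ holds at a regular cardinal $\kappa$ if every
tree of height $\kappa$ with levels of size $<\kappa$ has a cofinal branch. It fails at
$\aleph_1$. Mitchell and Silver \cite{mitchell} proved that $\TP(\aleph_2)$ is
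equiconsistent with a weakly compact cardinal. Abraham \cite{abraham} obtained the tree
property at $\aleph_2$ and $\aleph_3$ together, and Cummings and Foreman
\cite{cummings_foreman} obtained it at every $\aleph_{n+2}$.

There is a stronger principle which corresponds to supercompactness \cite{weiss}. A
sequence $\langle d_x \colon x\in P_\kappa(\theta)\rangle$ with $d_x\subseteq x$ is a
\emph{thin list} if $\Lev_a=\{d_x\cap a \colon x\supseteq a\}$ has size $<\kappa$ for
every $a\in P_\kappa(\theta)$. A set $d\subseteq\theta$ is an \emph{ineffable branch}
of the list if $d_x=d\cap x$ for stationarily many $x$. The \emph{super tree property}
$\ITP(\kappa)$ says that for all $\theta\geq\kappa$ every thin list has an ineffable
branch. It implies $\TP(\kappa)$. Fontanella \cite{fontanella} and Unger
\cite{unger_revisited} showed that it holds at every $\aleph_{n+2}$ in the
Cummings-Foreman model.

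A recurring difficulty in this subject is to keep control of the $\aleph_2$-trees while
doing further c.c.c.\ forcing. Golshani and Hayut \cite{golshani_hayut} and Susice
\cite{susice} meet it when they specialize all Aronszajn trees on two successive
cardinals. Their solution is to fix the later forcing in advance and to anticipate it.
They also require it to be \emph{suitable}, which means in essence that its quotients
add no branches to the relevant trees. One cannot expect this of an arbitrary c.c.c.\
poset, since a quotient may be a Souslin tree.

The same difficulty has limited the known preservation theorems for the tree property.
Unger \cite{unger_fragility} showed that $\TP(\aleph_2)$ can be made indestructible
under adding Cohen reals and under ${<}\aleph_2$-directed closed forcing. Honzik and
Stejskalov\'a \cite{honzik_stejskalova} showed that in Mitchell's model it is preserved
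by those c.c.c.\ posets which belong to the intermediate extension by the Cohen reals.
With Lambie-Hanson \cite{hls} they showed that adding Cohen reals preserves the
Guessing Model Property, a strengthening of $\ITP(\aleph_2)$. On the other hand, that
principle can consistently be destroyed by a c.c.c.\ forcing \cite{almost_kurepa}. To
our knowledge it has remained open whether there is any model in which $\TP(\aleph_2)$
is preserved by \emph{all} c.c.c.\ forcing. See \cite{honzik_survey} for a survey of
these principles.

We show that there is such a model. It is obtained from a weakly compact cardinal
$\kappa$ by forcing with the product of Mitchell's poset and the ground model's
$\Add(\omega_1,\kappa)$. The same holds for $\mu^{++}$ and $\mu^+$-c.c.\ forcing
whenever $\mu^{<\mu}=\mu$ (Theorem \ref{local_theorem}). We then prove the global
result: consistently, for every $n$, $\ITP(\aleph_{n+2})$ is preserved by all
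$\aleph_{n+1}$-c.c.\ forcing (Theorem \ref{global_theorem}).

We make no attempt to show that c.c.c.\ quotients add no branches. A branch added by
such a quotient leaves behind a subtree with countable levels, formed by its possible
values. Our main lemma (Lemma \ref{main_lem}) says that countably closed forcing cannot
add such a subtree to an Aronszajn tree, even over a c.c.c.\ extension. It requires a
large continuum together with a weak consequence of $\mathsf{CH}$, and the factor
$\Add(\omega_1,\kappa)$ is there to supply the latter.

\section{A Mitchell-Type Poset}

The posets of this section are variants of those in
\cite{mitchell, abraham, cummings_foreman, neeman}, and their analysis by term forcing
is taken from those papers. We give proofs because we need a version which covers both
of our theorems.

We write $\Add(\lambda,I)$ for the ${<}\lambda$-support product of copies of the tree
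${}^{<\lambda}\lambda$, indexed by $I$. An extension $U\subseteq U'$ has
\emph{$\lambda$-covering} if every subset of $U$ of size $<\lambda$ in $U'$ is contained
in a member of $U$ which has size $<\lambda$ in $U$. We use the following standard
facts freely (see \cite{cummings}).
\begin{itemize}
\item The product of a $\lambda$-Knaster poset and a $\lambda$-c.c.\ poset is
$\lambda$-c.c.
\item (Easton's Lemma) If $\bA$ is $\lambda$-c.c.\ and $\bQ$ is ${<}\lambda$-closed,
then $\bA$ remains $\lambda$-c.c.\ after forcing with $\bQ$, and every
${<}\lambda$-sequence of ordinals added by $\bA\times\bQ$ is already added by $\bA$.
\end{itemize}

\begin{defn}
A \emph{mixed iteration} $\langle\bP_\gamma\colon\gamma\leq\nu\rangle$ is given by
choosing, for each $\alpha<\nu$, an ordinal $b(\alpha)\leq\alpha$, a regular cardinal
$\rho(\alpha)$, and a $\bP_{b(\alpha)}$-name $\dot\bD_\alpha$ for a
${<}\rho(\alpha)$-directed closed poset. A condition in $\bP_\gamma$ is a partial
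function $p$ on $\gamma$ such that:
\begin{enumerate}[(1)]
\item Each $p(\alpha)$ is a $\bP_{b(\alpha)}$-name for an element of $\dot\bD_\alpha$,
taken from a fixed full set of such names.
\item For each regular $\rho$, fewer than $\rho$ many $\alpha\in\dom p$ have
$\rho(\alpha)=\rho$.
\end{enumerate}
We let $q\leq p$ iff $\dom q\supseteq\dom p$ and
$q\res b(\alpha)\forces q(\alpha)\leq p(\alpha)$ for all $\alpha\in\dom p$.
\end{defn}

We read $p(\alpha)$ as the trivial condition when $\alpha\notin\dom p$. Let $G$ be
$\bP_\nu$-generic and let $G_\gamma$ be its restriction to $\bP_\gamma$. The quotient
$\bP_\nu/G_\gamma$ consists of the conditions with domain contained in $[\gamma,\nu)$,
where $q\leq p$ iff $r\cup q\leq r\cup p$ for some $r\in G_\gamma$.

Call $\alpha\in[\gamma,\nu)$ \emph{old} if $b(\alpha)<\gamma$ and \emph{new} otherwise.
Let $\bO$ be the part of the quotient supported on old coordinates. Let $\bQ$ be the
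set of conditions supported on new coordinates, with the following stronger order:
$q\leq_\bQ p$ iff $\dom q\supseteq\dom p$ and there is $r\in G_\gamma$ such that
$r\forces_{\bP_{b(\alpha)}}q(\alpha)\leq p(\alpha)$ for all $\alpha\in\dom p$.

\begin{lem}\label{factor_lem}
Suppose that $\rho$ is regular in $V[G_\gamma]$, that $V\subseteq V[G_\gamma]$ has
$\rho$-covering, and that $\rho(\alpha)\geq\rho$ for all new $\alpha$. Then:
\begin{enumerate}[(a)]
\item $\bQ$ is ${<}\rho$-directed closed in $V[G_\gamma]$.
\item The map $(o,p)\mapsto o\cup p$ is a projection from $\bO\times\bQ$ to
$\bP_\nu/G_\gamma$.
\item Every $\leq_\bQ$-decreasing sequence of members of $\bQ\cap G$ which has length
$<\rho$ and lies in $V[G_\gamma]$ has a $\leq_\bQ$-lower bound in $\bQ\cap G$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $Z\subseteq\bQ$ be directed and of size $<\rho$, with $\bP_\gamma$-name
$\dot Z$. By covering, there is a set $y\in V$ of new coordinates which is the domain
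of a condition and includes $\dom q$ for all $q\in Z$. For $\alpha\in y$ we have
$b(\alpha)\geq\gamma$. So we may let $p(\alpha)$ be a $\bP_{b(\alpha)}$-name for a lower
bound of $\{q(\alpha)\colon q\in\dot Z\}$, if there is one. Some member of $G_\gamma$
forces that all these sets are directed and of size $<\rho$. Hence $p$ is a lower bound
for $Z$.

(b) The map preserves order. Suppose $t\leq o\cup p$, as witnessed by $r\in G_\gamma$.
Let $o'$ be the restriction of $t$ to the old coordinates. For new $\alpha\in\dom t$,
let $p'(\alpha)$ name $t(\alpha)$ if $t(\alpha)\leq p(\alpha)$, and $p(\alpha)$
otherwise. Then $(o',p')\leq(o,p)$, and induction on the coordinates gives
$r\cup o'\cup p'\leq r\cup t$.

(c) Let $\langle\dot p_i\colon i<\eta\rangle$ be a $\bP_\gamma$-name for the sequence,
and take $y$ as in (a). Let $t\in G$ force that the sequence is decreasing, that its
domains are contained in $y$, and that its terms belong to $\dot G$. Suppose $t'\leq t$
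and $\alpha\in y$. Then $t'\res b(\alpha)$ forces that every extension of $t'(\alpha)$
is compatible with every $\dot p_i(\alpha)$. Otherwise we could extend $t'$ below
$b(\alpha)$ and at $\alpha$ so as to force some $\dot p_i$ out of $\dot G$. By the
closure of $\dot\bD_\alpha$, it follows that $t'\res b(\alpha)$ forces $t'(\alpha)$ to
have an extension below all the $\dot p_i(\alpha)$.

By density there is therefore $t''\in G$ with $y\subseteq\dom t''$ such that, for all
$\alpha\in y$, $t''\res b(\alpha)$ forces $t''(\alpha)$ to be below all the
$\dot p_i(\alpha)$. For $\alpha\in y$ let $p(\alpha)$ name $t''(\alpha)$ if this is such
a lower bound, and the lower bound from (a) otherwise. Then $p$ is a $\leq_\bQ$-lower
bound for the sequence, and $p\in G$ because $t''\leq p$.
\end{proof}

For the rest of this section fix an infinite cardinal $\mu=\mu^{<\mu}$, and put
$\kappa_0=\mu$ and $\kappa_1=\mu^+$. A \emph{closure point} of a mixed iteration is an
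inaccessible $\kappa\leq\nu$ such that $|\bP_\alpha|<\kappa$ for all $\alpha<\kappa$.

\begin{defn}\label{mitchell_defn}
Let $\kappa_1<\dots<\kappa_{n+1}<\nu$. The $m$th \emph{block} is
$[\kappa_{m+1},\kappa_{m+2})$ if $m<n$, and is $[\kappa_{n+1},\nu)$ if $m=n$. A
\emph{Mitchell iteration of type $(\kappa_0,\dots,\kappa_{n+1})$} is a mixed iteration
of length $\nu$ which is trivial below $\kappa_1$, has $\kappa_2,\dots,\kappa_{n+1}$ as
closure points, and satisfies the following for $\alpha$ in the $m$th block:
\begin{itemize}
\item If $\alpha$ is odd, then $b(\alpha)=\rho(\alpha)=\kappa_m$ and $\dot\bD_\alpha$
names $\Add(\kappa_m,1)$.
\item If $\alpha$ is an even successor, then $b(\alpha)=\alpha$,
$\rho(\alpha)=\kappa_{m+1}$, and $\dot\bD_\alpha$ names $\Add(\kappa_{m+1},1)$.
\item If $\alpha$ is a limit, then $b(\alpha)=\alpha$ and $\rho(\alpha)=\kappa_{m+1}$.
\end{itemize}
Iterations of type $\langle\kappa_m\colon m<\omega\rangle$ and length $\sup_m\kappa_m$
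are defined in the same way.
\end{defn}

If $\kappa$ is a closure point of a Mitchell iteration, then $\bP_\kappa$ is
$\kappa$-Knaster by a $\Delta$-system argument. In particular
$V\subseteq V[G_{\kappa_m}]$ has $\kappa_m$-covering. So a set $J\in V$ of odd
coordinates in the $m$th block contributes a poset equivalent to
$\Add(\kappa_m,J)^{V[G_{\kappa_m}]}$.

\begin{lem}\label{basic_lem}
Let $G$ be generic for a Mitchell iteration of type $(\kappa_0,\dots,\kappa_{n+1})$ and
length $\nu$. Put $\lambda=\kappa_{n+1}$, and for $I\in V$ put
\[
\bA_I=\Add(\kappa_n,I)^{V[G_{\kappa_n}]},\qquad \bC_I=\Add(\lambda,I)^{V[G_\lambda]}.
\]
Let $\lambda\leq\gamma\leq\nu$ and let $g$ be $\bC_I$-generic over $V[G_\gamma]$. Then:
\begin{enumerate}[(a)]
\item $\lambda$ is regular in $V[G_\gamma]$, and $V\subseteq V[G_\gamma]$ has
$\lambda$-covering.
\item $V[G_\gamma][g]$ has the same ${<}\lambda$-sequences of ordinals as
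$V[G_\gamma]$, and every $\bA_J$ is $\lambda$-c.c.\ in it.
\item If $\kappa>\lambda$ is a closure point, then $\kappa=\lambda^+\leq2^{\kappa_n}$ in
$V[G_\kappa]$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $\bA_J$ is $\lambda$-Knaster in $V[G_{\kappa_n}]$. For $n=0$ this uses
$\mu^{<\mu}=\mu$, and for $n>0$ it uses that $\lambda$ is inaccessible there. Since
$\bP_\lambda$ is $\lambda$-c.c., every $\bA_J$ is $\lambda$-c.c.\ in $V[G_\lambda]$.

Apply Lemma \ref{factor_lem} to $\bP_\gamma/G_\lambda$. After further forcing, mutually
generic with $g$, we have
\[
V[G_\lambda][A]\subseteq V[G_\gamma]\subseteq V[G_\lambda][A\times K].
\]
Here $A$ is generic for some $\bA_{J_0}$, and $K$ is generic for a poset $\bQ$ which is
${<}\lambda$-closed in $V[G_\lambda]$. Now (a) and (b) follow from Easton's Lemma,
applied in $V[G_\lambda]$ to the closed poset $\bQ\times\bC_I$ and the $\lambda$-c.c.\
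posets $\bA_{J_0}$ and $\bA_{J_0}\times\bA_J$.

For (c), $\kappa$ is preserved by the chain condition. Each odd coordinate in
$[\lambda,\kappa)$ adds a new subset of $\kappa_n$, and each even successor coordinate
collapses the current value of $2^{\kappa_n}$ to $\lambda$.
\end{proof}

Part (a) also shows, by induction on $\alpha$, that the Cohen posets at even successor
coordinates have the closure demanded of them.

\section{Branch Lemmas without Anticipation}

Throughout this section $\lambda$ is regular and uncountable, and $\kappa=\lambda^+$.
The following language lets us treat trees and thin lists together.

\begin{defn}
Let $D$ be a $\kappa$-directed partial order, meaning that subsets of size $<\kappa$
have upper bounds. A \emph{system} $T$ over $D$ consists of sets $T_a\subseteq\lambda$
for $a\in D$ and commuting maps $\pi_{ab}\colon T_b\to T_a$ for $a\leq b$, where
$\pi_{aa}$ is the identity. A \emph{thread} is a function $d\in\prod_{a}T_a$ with
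$\pi_{ab}(d(b))=d(a)$ for all $a\leq b$.

A \emph{narrow subsystem} is a sequence $S$ of nonempty sets $S_a\subseteq T_a$ of size
$<\lambda$ such that $\pi_{ab}[S_b]\subseteq S_a$ for all $a\leq b$. It \emph{contains}
the thread $d$ if $d(a)\in S_a$ for all $a$.
\end{defn}

We keep this terminology in outer models, where $\kappa$ may be collapsed. After its
levels are enumerated, a $\kappa$-tree is a system over $\kappa$ whose threads are its
cofinal branches. A thin list gives a system over any cofinal subset of
$P_\kappa(\theta)$, with levels $\Lev_a$ and maps $z\mapsto z\cap a$.

For trees the next lemma is due to Kurepa. For directed orders compare
\cite{strong_tree}.

\begin{lem}\label{kurepa_lem}
Every narrow subsystem of a system over a $\kappa$-directed order contains a thread.
\end{lem}

\begin{proof}
For fixed $a$ the sets $\pi_{ab}[S_b]$ decrease as $b$ grows. By directedness they are
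eventually equal to a nonempty set $S'_a$, and then $\pi_{ab}[S'_b]=S'_a$ for all
$a\leq b$.

Suppose that for every $a$ there is $b\geq a$ such that $\pi_{ab}$ is not injective on
$S'_b$. Build an increasing sequence $\langle a_i\colon i<\lambda\rangle$ in which each
successor step has this property, and let $c$ bound it. For each $i$, some two elements
of $S'_c$ have the same image at $a_i$ and different images at $a_{i+1}$. This gives
$\lambda$ distinct pairs from $S'_c$, which is impossible.

So for some $a$ all the maps $S'_b\to S'_a$ with $b\geq a$ are bijections. The preimages
of any one element of $S'_a$ determine a thread.
\end{proof}

\begin{defn}
The \emph{Baire tree principle} $\BT(\lambda)$ asserts that there is a set
$\mathcal{B}\subseteq{}^{<\lambda}\lambda$ of size $\lambda$ such that:
\begin{enumerate}[(1)]
\item $\mathcal{B}$ is closed under initial segments, and $s^\frown i\in\mathcal{B}$
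whenever $s\in\mathcal{B}$ and $i<\lambda$.
\item For any $\lambda$ many dense subsets of $\mathcal{B}$ there is
$f\colon\lambda\to\lambda$ such that $\{f\res i\colon i<\lambda\}$ is contained in
$\mathcal{B}$ and meets each of them.
\end{enumerate}
\end{defn}

If $\lambda^{<\lambda}=\lambda$, the full tree ${}^{<\lambda}\lambda$ is a witness. We
need the principle in models where $\lambda^{<\lambda}>\lambda$.

The following is our main lemma. The case in which the subsystem is a single branch is
the familiar extension of Silver's lemma to formerly closed forcing
\cite{jensen_schlechta, magidor_shelah, unger_fragility}, and the last step of the proof
is Silver's. The new point is Claim \ref{avoid_claim}.

\begin{lem}\label{main_lem}
Suppose that in $W$, $\BT(\lambda)$ holds, $2^\tau\geq\kappa$ for some $\tau<\lambda$,
$D$ is $\kappa$-directed, $\bL$ is $\lambda$-c.c., and $\bQ$ is ${<}\lambda$-closed. Let
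$H\times K$ be $\bL\times\bQ$-generic over $W$, and let $T\in W[H]$ be a system over
$D$. Then every narrow subsystem of $T$ in $W[H\times K]$ contains a thread which
belongs to $W[H]$.
\end{lem}

\begin{proof}
Suppose not. Working below a condition, we may assume it is forced that $\dot S$ is a
narrow subsystem of $\dot T$ which contains no thread from $W[\dot H]$. We may also
assume that $\bL$ is the set of nonzero elements of a complete Boolean algebra. Note
that $\bL$ preserves the $\kappa$-directedness of $D$ and that $\bL\times\bQ$ preserves
$\lambda$.

Work in $W$. For $q\in\bQ$, $a\in D$, and $z<\lambda$, let $e(q,a,z)$ be the Boolean
value of the statement ``$q\forces_\bQ z\notin\dot S_a$.'' This value can only increase
when $q$ is extended. Let
\[
P(q,a)=\{z<\lambda\colon e(q,a,z)\neq1\},
\]
so that $(1,q)\forces\dot S_a\subseteq P(q,a)$.

\begin{claim}\label{step_claim}
For every $q\in\bQ$ there are $a(q)\in D$ and extensions
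$\langle q^i\colon i<\lambda\rangle$ of $q$ such that for all $a\geq a(q)$ and
$z<\lambda$,
\[
\bigvee_{i<\lambda}e(q^i,a,z)=1.
\]
\end{claim}

\begin{proof}
In any extension by $\bL$, consider the sets $F_a=\{z\colon q\forces_\bQ z\in\dot S_a\}$.
They have size $<\lambda$ and satisfy $\pi_{ab}[F_b]\subseteq F_a$. If all were
nonempty, Lemma \ref{kurepa_lem} would give a thread in that extension which $q$ forces
to be contained in $\dot S$. So $F_a$ is empty for some $a$, and hence for all larger
$a$. By the chain condition there is $a(q)\in D$ such that $\bL$ forces
$F_{a(q)}=\emptyset$.

Thus $\bigvee_{q'\leq q}e(q',a(q),y)=1$ for each $y<\lambda$, and fewer than $\lambda$
many $q'$ suffice for each of these joins. Let $\langle q^i\colon i<\lambda\rangle$ list
the conditions used for all the $y$.

Now fix $a\geq a(q)$, $z<\lambda$, and $\ell\in\bL$. Extend $\ell$ to some $\ell'$ which
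either forces $z\notin\dot T_a$ or decides that $\pi_{a(q)a}(z)$ is some $y$. In the
first case $\ell'\leq e(q^0,a,z)$. In the second case there is $i$ with
\[
0\neq\ell'\wedge e(q^i,a(q),y)\leq e(q^i,a,z).
\]
So $\ell$ is compatible with the join. As $\ell$ was arbitrary, the join is $1$.
\end{proof}

\begin{claim}\label{avoid_claim}
For every $q\in\bQ$ there is $a\in D$ such that, for every $c\subseteq\lambda$ of size
$<\lambda$, some $q'\leq q$ satisfies $P(q',a)\cap c=\emptyset$.
\end{claim}

\begin{proof}
Let $\mathcal{B}$ witness $\BT(\lambda)$. Define $q_s$ for $s\in\mathcal{B}$ by
recursion. Put $q_\emptyset=q$, put $q_{s^\frown i}=(q_s)^i$ as in Claim
\ref{step_claim}, and take lower bounds at limit lengths. Since $|\mathcal{B}|<\kappa$,
there is $a\in D$ above every $a(q_s)$.

Let $c$ be given, and write $e_z(s)$ for $e(q_s,a,z)$. For $z\in c$ and
$s\in\mathcal{B}$ with $e_z(s)\neq1$, let
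\[
E_{z,s}=\{t\in\mathcal{B}\colon t\text{ is incomparable with }s,
\text{ or }t\supseteq s\text{ and }e_z(t)>e_z(s)\}.
\]
This set is dense. Indeed, if $t\supseteq s$ and $e_z(t)=e_z(s)$, then
$\bigvee_ie_z(t^\frown i)=1$ shows that some $t^\frown i$ lies in $E_{z,s}$. There are
at most $\lambda$ of these sets, so there is a branch $f\colon\lambda\to\lambda$ of
$\mathcal{B}$ which meets all of them.

Fix $z\in c$. The sequence $\langle e_z(f\res i)\colon i<\lambda\rangle$ is
nondecreasing in a $\lambda$-c.c.\ algebra, so it is constant from some $i_z$ on. Its
final value is $1$, since otherwise $f$ would miss $E_{z,f\res i_z}$. Take $i<\lambda$
above all the $i_z$ and let $q'=q_{f\res i}$.
\end{proof}

\begin{claim}\label{split_claim}
For every $q\in\bQ$ there are $q_0,q_1\leq q$ and $a\in D$ such that
$P(q_0,a)\cap P(q_1,a)=\emptyset$.
\end{claim}

\begin{proof}
Take $a$ from Claim \ref{avoid_claim}. After forcing with $\bQ$ the poset $\bL$ is still
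$\lambda$-c.c., so there is a set of size $<\lambda$ which $\bL$ forces to include
$\dot S_a$. By the closure of $\bQ$ this set lies in $W$. Hence there is $q_0\leq q$
with $|P(q_0,a)|<\lambda$. Apply Claim \ref{avoid_claim} with $c=P(q_0,a)$ to get $q_1$.
\end{proof}

Let $\tau<\lambda$ be least with $2^\tau\geq\kappa$, so that $2^{<\tau}<\kappa$. Using
Claim \ref{split_claim} and the closure of $\bQ$, choose conditions $p_\sigma$ for
$\sigma\in{}^{\leq\tau}2$ and elements $a_\sigma\in D$ for $\sigma\in{}^{<\tau}2$ such
that the conditions decrease along branches and
\[
P(p_{\sigma^\frown0},a_\sigma)\cap P(p_{\sigma^\frown1},a_\sigma)=\emptyset.
\]
Let $a\in D$ bound all the $a_\sigma$.

In $W[H]$ choose, for each $x\in({}^\tau2)^W$, some $z_x\in T_a$ which an extension of
$p_x$ forces into $\dot S_a$. If $\sigma^\frown k\subseteq x$, then
$\pi_{a_\sigma a}(z_x)\in P(p_{\sigma^\frown k},a_\sigma)$. Therefore $x\mapsto z_x$ is
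an injection of $({}^\tau2)^W$ into $\lambda$. This is impossible, because $\bL$
preserves $\kappa$.
\end{proof}

We next describe the extensions which arise when an elementary embedding is lifted.

\begin{defn}\label{admissible_defn}
Let $U$ be a model of $\mathsf{ZFC}$ in which $\kappa=\lambda^+$. An extension
$U^*=U[g][N]$ is \emph{admissible} if:
\begin{enumerate}[(1)]
\item $g$ is generic over $U$ for a $\kappa$-Knaster poset $\bC$ which adds no
${<}\lambda$-sequences of ordinals.
\item In $W=U[g]$, $\BT(\lambda)$ holds and $2^\tau\geq\kappa$ for some $\tau<\lambda$.
\item $N$ is generic over $W$ for a projection $\bN$ of a product $\bA\times\bQ$, where
in $W$ the poset $\bA$ is $\lambda$-c.c.\ and $\bQ$ is ${<}\lambda$-closed.
\end{enumerate}
\end{defn}

\begin{lem}\label{transfer_lem}
Let $U^*$ be an admissible extension of $U$, and let $\bL^*$ be $\lambda$-c.c.\ in
$U^*$. Let $\bL\in U$ be a suborder of $\bL^*$ such that every maximal antichain of
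$\bL$ which lies in $U$ is a maximal antichain of $\bL^*$. Let $H^*$ be $\bL^*$-generic
over $U^*$ and put $H=H^*\cap\bL$.

Suppose that $D$ is $\kappa$-directed in $U$ and that $T\in U[H]$ is a system over $D$.
Then every thread of $T$ in $U^*[H^*]$ belongs to $U[H]$.
\end{lem}

The poset $\bL$ may acquire new maximal antichains in $U^*$, so $H$ need not be generic
over $U^*$. The proof uses its genericity only over a smaller model.

\begin{proof}
We use the notation of Definition \ref{admissible_defn}. By the chain conditions, $D$ is
$\kappa$-directed in $W$ and in $U[H]$. Force over $U^*[H^*]$ with $(\bA\times\bQ)/N$.
This gives a filter $A\times K$ which is generic over $W$ and projects to $N$, and $H^*$
remains generic over $W[A\times K]$.

Antichains of $\bL$ are antichains of $\bL^*$. So $\bL$ is $\lambda$-c.c.\ in $W$, and
by Easton's Lemma also in $W[K]$. As $W[K]$ has the same ${<}\lambda$-sequences as $U$,
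every antichain of $\bL$ in $W[K]$ lies in $U$. It follows that $H$ is $\bL$-generic
over $W[K]$.

Let $d\in U^*[H^*]$ be a thread. We first show that $d\in W[H]$. Suppose otherwise. In
$W$ fix an $\bL$-name $\dot T$ for $T$ and an $\bN*\dot\bL^*$-name $\dot d$ for $d$.
Fix a condition in $N*H^*$ which forces the hypotheses on $\bL$ and $\dot\bL^*$, and
which forces that $\dot d$ is a thread of $\dot T$ outside $W[\dot H]$.

In $W[K]$ consider $\bR=\bA*\dot\bL^*$. Every $\bR$-generic filter over $W[K]$ induces
an $\bN*\dot\bL^*$-generic filter over $W$. Let $r\in A*H^*$ force that the induced
filter contains the condition just fixed. We do not claim that $\bR$ is $\lambda$-c.c.,
but the following holds:
\begin{itemize}
\item[$(*)$] If $\dot x\in W$ is an $\bN*\dot\bL^*$-name for an element of $W$, then
there is $Y\in W$ of size $<\lambda$ such that $r\forces_\bR\dot x\in Y$.
\end{itemize}
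Indeed, $\dot\bL^*$ is $\lambda$-c.c.\ in $W[\dot N]$, so in that model $\dot x$ has
fewer than $\lambda$ possible values. The set of these values has an $\bA$-name in
$W[K]$, where $\bA$ is $\lambda$-c.c. It is therefore forced to be contained in a set
$Y\in W[K]$ of size $<\lambda$, and $Y\in W$ by the closure of $\bQ$.

The model $W[K][H]$ is intermediate between $W[K]$ and $W[K][A*H^*]$. Let $\bR/H$ be the
corresponding quotient of $\bR$ below $r$. Its generic filters are $\bR$-generic over
$W[K]$, contain $r$, and induce $H$. In $W[K][H]$ define
\[
S_a=\{z\colon\text{some condition in }\bR/H\text{ forces }\dot d(a)=z\}.
\]
Since $\bR/H$ forces that $\dot d$ is a thread of $T$, these are nonempty sets with
$S_a\subseteq T_a$ and $\pi_{ab}[S_b]\subseteq S_a$. By $(*)$ they have size $<\lambda$.
So $S$ is a narrow subsystem of $T$. By Lemma \ref{main_lem} it contains a thread
$d_0\in W[H]$.

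Let $\dot d_0\in W$ be an $\bL$-name for $d_0$. Let $\dot x\in W$ name an element of $D$
at which $\dot d$ and $\dot d_0$ differ, if there is one. Take $Y$ as in $(*)$ and let
$a$ bound $Y\cap D$. Two threads which differ at some point differ at all larger points,
so $\bR/H$ forces $\dot d(a)\neq d_0(a)$. Thus $d_0(a)\notin S_a$, a contradiction.

We now know that $d\in W[H]=U[H][g]$. The poset $\bC\times\bC$ is $\kappa$-c.c.\ in
$U[H]$, and we finish with the usual argument (see \cite{unger_fragility2}). Suppose
that over $U[H]$ a condition $c\in\bC$ forces $\dot d$ to be a new thread. Choose
$c^0_i,c^1_i\leq c$ and $a_i\in D$ by recursion on $i<\kappa$. At step $i$, first extend
$c$ to decide $\dot d$ at an upper bound of $\{a_k\colon k<i\}$. Then take two further
extensions $c^0_i,c^1_i$ which decide some value $\dot d(a_i)$ differently. For $k<i$
the conditions $c^0_i$ and $c^1_i$ force the same value on $\dot d(a_k)$. So the pairs
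$(c^0_i,c^1_i)$ form an antichain of size $\kappa$, a contradiction.
\end{proof}

Finally we check that the iterations of the previous section give admissible extensions.

\begin{lem}\label{verify_lem}
In the setting of Lemma \ref{basic_lem}, let $\kappa>\lambda$ be a closure point.
Suppose that either $\gamma=\kappa$, or $\gamma=\kappa+1\leq\nu$ and $\dot\bD_\kappa$
names a ${<}\kappa$-closed poset. Let $I\subseteq J$ be in $V$ with $|I|\geq\kappa$, and
let $g$ be $\bC_J$-generic over $V[G]$.

Then $U=V[G_\gamma][g\res I]$ satisfies $\kappa=\lambda^+$ and $\BT(\lambda)$, and
$V[G][g]$ is an admissible extension of $U$.
\end{lem}

\begin{proof}
Write $V'=V[G_\lambda]$, and note that $\kappa$ is inaccessible in $V'$. We first show
that $\bC_J$ is $\kappa$-Knaster in every extension of $V'$ which has $\kappa$-covering
and in which $\lambda$ and $\kappa$ are regular.

Let $\langle c_\alpha\colon\alpha<\kappa\rangle$ be conditions, and put
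$X_\alpha=\bigcup_{\beta<\alpha}\supp c_\beta$. Pressing down on the ordinals of
cofinality $\lambda$ gives $\beta<\kappa$ such that
$\supp c_\alpha\cap X_\alpha\subseteq X_\beta$ for stationarily many $\alpha$. Cover
$X_\beta$ by some $Y\in V'$ of size $<\kappa$. There are fewer than $\kappa$
possibilities for $c_\alpha\res Y$. So $\kappa$ many of these $c_\alpha$ agree on $Y$,
and they are pairwise compatible.

By Lemma \ref{basic_lem} this applies to $V[G_\gamma]$, and then also to $U$. Together
with Lemma \ref{basic_lem}(b) it gives clause (1) of Definition \ref{admissible_defn}
for $\bC=\bC_{J\setminus I}$. It also shows that $\kappa=\lambda^+\leq2^{\kappa_n}$ in
both $U$ and $W=V[G_\gamma][g]$.

The tree $\mathcal{B}=({}^{<\lambda}\lambda)^{V'}$ has size $\lambda$ in $V[G_\gamma]$.
By the $\kappa$-c.c., any $\lambda$ many dense subsets of $\mathcal{B}$ in $U$ lie in
$V[G_\gamma][g\res I_0]$ for some $I_0\subseteq I$ in $V'$ of size $<\kappa$. The
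generic function at any coordinate in $I\setminus I_0$ meets all of them. So
$\BT(\lambda)$ holds in $U$, and in the same way it holds in $W$.

For clause (3), apply Lemma \ref{factor_lem} with $\rho=\lambda$. It shows that
$\bP_\nu/G_\gamma$ is a projection of $\bO\times\bQ$, where $\bO$ is equivalent to some
$\bA_{J'}$ and $\bQ$ is ${<}\lambda$-closed in $V[G_\gamma]$. By Lemma
\ref{basic_lem}(b), in $W$ the first factor is $\lambda$-c.c.\ and the second is still
${<}\lambda$-closed.
\end{proof}

\section{Obtaining Indestructible $\TP(\aleph_2)$}

\begin{theorem}\label{local_theorem}
Suppose that $\mu=\mu^{<\mu}$ is infinite and $\kappa>\mu$ is weakly compact. There is a
generic extension, preserving all cardinals $\leq\mu^+$, in which
\[
2^\mu=2^{\mu^+}=\mu^{++}=\kappa
\]
and every $\mu^+$-c.c.\ poset forces $\TP(\kappa)$.
\end{theorem}

\begin{proof}
Put $\lambda=\mu^+$. Let $\bP_\kappa$ be the Mitchell iteration of type $(\mu,\lambda)$
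and length $\kappa$ which is trivial at limit coordinates. For $\delta\leq\kappa$ let
\[
\mathbb{S}_\delta=\bP_\delta\times\Add(\lambda,\delta)^V.
\]
If $\delta>\lambda$ is inaccessible, then $\delta$ is a closure point,
$\mathbb{S}_\delta$ is $\delta$-c.c., and we may take $\mathbb{S}_\delta$ to be
$\mathbb{S}_\kappa\cap V_\delta$.

We force with $\mathbb{S}_\kappa$. By Lemma \ref{factor_lem} it is a projection of a
${<}\mu$-closed poset. The assertions about cardinals follow from this, from Lemma
\ref{basic_lem}, and from counting names.

Suppose that in some such extension a $\lambda$-c.c.\ poset $\bL$ adds a
$\kappa$-Aronszajn tree $T$, which we view as a system over $\kappa$. The tree is
determined by $\kappa$ many Boolean values. By the chain condition these generate a
complete subalgebra of size at most $\kappa^\mu=\kappa$, and $T$ is Aronszajn in the
extension by that subalgebra. So we may assume that $\bL$ is a preorder on $\kappa$.
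Choose names $\dot\bL,\dot T\subseteq V_\kappa$ such that $\dot\bL$ is forced to be
$\lambda$-c.c. Choose $r\in\mathbb{S}_\kappa*\dot\bL$ forcing that $\dot T$ is a system
over $\kappa$ with nonempty levels and no thread.

By $\Pi^1_1$-indescribability there is an inaccessible $\delta\in(\lambda,\kappa)$, with
$r\in V_\delta$, such that:
\begin{enumerate}[(1)]
\item $V_\delta$ is an elementary substructure of
$(V_\kappa,\in,\mathbb{S}_\kappa,\dot\bL,\dot T)$.
\item $\mathbb{S}_\delta$ forces that $\dot\bL_\delta=\dot\bL\cap V_\delta$ is a
$\lambda$-c.c.\ preorder on $\delta$.
\item In $\mathbb{S}_\delta*\dot\bL_\delta$, the condition $r$ forces that
$\dot T\cap V_\delta$ is a system over $\delta$ with no thread.
\end{enumerate}
Let $(G\times g)*H$ be generic for $\mathbb{S}_\kappa*\dot\bL$ and contain $r$. Put
\[
U=V[G_\delta\times(g\res\delta)],\qquad U^*=V[G\times g].
\]
By Lemma \ref{verify_lem}, with $\delta$ in the role of $\kappa$, the model $U^*$ is an
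admissible extension of $U$.

By (1), $\bL_\delta$ is the restriction of $\bL$ to $\delta$. A maximal antichain of
$\bL_\delta$ in $U$ has size $<\lambda$, so it has a name $\dot X\in V_\delta$. The
statement that a given condition forces $\dot X$ to be a maximal antichain is first
order over the structure in (1). Hence the antichain is also a maximal antichain of
$\bL$.

It follows that $H\cap\bL_\delta$ is generic over $U$ and that $T\res\delta$ is the
interpretation of $\dot T\cap V_\delta$ in $U[H\cap\bL_\delta]$. Any element of
$T_\delta$ determines a thread of $T\res\delta$ in $U^*[H]$. By Lemma
\ref{transfer_lem} this thread belongs to $U[H\cap\bL_\delta]$, contradicting (3).
\end{proof}

\begin{cor}
The following are equiconsistent:
\begin{enumerate}[(1)]
\item There is a weakly compact cardinal.
\item Every c.c.c.\ poset forces $\TP(\aleph_2)$.
\end{enumerate}
\end{cor}

\begin{proof}
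One direction is Theorem \ref{local_theorem} with $\mu=\aleph_0$. For the other, (2)
applied to the trivial poset gives $\TP(\aleph_2)$, and so $\aleph_2$ is weakly compact
in $L$ \cite{mitchell}.
\end{proof}

\section{The Global Result}

In an iteration with infinitely many blocks no extra factor is needed. The Cohen
coordinates of each block supply the Baire tree principle required by the block before
it. As in \cite{abraham, cummings_foreman}, we use Laver functions to absorb the later
blocks.

\begin{theorem}\label{global_theorem}
Suppose that $\mu=\mu^{<\mu}$ is infinite and that $\kappa_2<\kappa_3<\cdots$ are
supercompact cardinals above $\mu$. Put $\kappa_0=\mu$ and $\kappa_1=\mu^+$. There is a
generic extension, preserving all cardinals $\leq\mu^+$, in which for every $n<\omega$:
\begin{enumerate}[(a)]
\item $\kappa_n=\mu^{+n}$.
\item Every $\kappa_{n+1}$-c.c.\ poset forces $\ITP(\kappa_{n+2})$.
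\end{enumerate}
\end{theorem}

\begin{proof}
For each $m$ fix a Laver function $F_m\colon\kappa_{m+2}\to V_{\kappa_{m+2}}$
\cite{laver}. Let $\bP$ be the Mitchell iteration of type
$\langle\kappa_m\colon m<\omega\rangle$ with the following limit coordinates. If
$\alpha$ is a limit ordinal in the $m$th block and $F_m(\alpha)$ is a $\bP_\alpha$-name
for a ${<}\kappa_{m+1}$-directed closed poset, then $\dot\bD_\alpha=F_m(\alpha)$.
Otherwise $\dot\bD_\alpha$ is trivial. Let $G$ be $\bP$-generic.

Fix $n$, and write $\lambda=\kappa_{n+1}$ and $\kappa=\kappa_{n+2}$. Apply Lemma
\ref{factor_lem} with $\gamma=\rho=\kappa$. The old coordinates are the odd ordinals in
$[\kappa,\kappa_{n+3})$. Call the set of these $I$. They contribute the poset
$\bC_I=\Add(\lambda,I)^{V[G_\lambda]}$, with generic $g\in V[G]$. The new coordinates
give a poset $\bE$ which is ${<}\kappa$-directed closed in $V[G_\kappa]$. After further
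forcing we obtain an $\bE$-generic $E$ with
\[
V[G_\kappa][g]\subseteq V[G]\subseteq U=V[G_\kappa][E\times g].
\]

As in the proof of Lemma \ref{verify_lem}, $\bC_I$ is $\kappa$-c.c.\ in $V[G_\kappa]$.
By Easton's Lemma the three displayed models have the same ${<}\kappa$-sequences of
ordinals. By Lemma \ref{basic_lem}(b) they have the same ${<}\lambda$-sequences as
$V[G_\kappa]$.

Now $\bP_\kappa*\dot\bE$ is a Mitchell iteration of type
$(\kappa_0,\dots,\kappa_{n+1})$ and length $\kappa+1$. So by Lemmas \ref{basic_lem} and
\ref{verify_lem},
\begin{equation}\label{structure_eq}
\lambda\text{ is regular},\qquad\kappa=\lambda^+\leq2^{\kappa_n},\qquad
\text{and }\BT(\lambda)\text{ holds}
\end{equation}
in $U$, and therefore also in $V[G]$. Since $n$ was arbitrary and $\bP_{\kappa_2}$ is a
projection of a ${<}\mu$-closed poset, this proves the assertions about cardinals.

The model $U$ is an extension of $V[G]$ by the poset $\bE\cap G$, with the order of
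$\bE$. Every ${<}\lambda$-sequence from this poset in $V[G]$ lies in $V[G_\kappa]$. So
by Lemma \ref{factor_lem}(c), $\bE\cap G$ is ${<}\lambda$-closed in $V[G]$.

\begin{claim}\label{lift_claim}
The poset $\bP_\kappa*(\dot\bE\times\dot\bC_I)$ forces that every $\lambda$-c.c.\ poset
forces $\ITP(\kappa)$.
\end{claim}

\begin{proof}
Suppose not. Let $\dot\bL$ name a $\lambda$-c.c.\ preorder on some fixed ordinal, and
suppose that a condition
\[
(p,\dot e,\dot c,\dot\ell)\in\bP_\kappa*\dot\bE*\dot\bC_I*\dot\bL
\]
forces that some thin list $\vec d$ on $P_\kappa(\theta)$ has no ineffable branch. We
choose new generic filters for the duration of this proof.

Let $\chi$ be a cardinal much larger than $\theta$ and all these posets and names. Take
$j\colon V\to M$ with critical point $\kappa$ such that $j(\kappa)>\chi$,
${}^\chi M\subseteq M$, and $j(F_n)(\kappa)=\dot\bE$. In $M$, the poset
$j(\bP_\kappa*\dot\bE)$ is a Mitchell iteration of type $(\kappa_0,\dots,\kappa_{n+1})$
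and length $j(\kappa)+1$. It has $\kappa$ as a closure point, and its restriction to
$\kappa+1$ is $\bP_\kappa*\dot\bE$.

Let $G^*$ be $j(\bP_\kappa)$-generic over $V$, with restriction $G_\kappa*E$ containing
$(p,\dot e)$. Lift $j$ to $V[G_\kappa]$. The set $j[E]$ lies in $M[G^*]$, is directed,
and has size $<j(\kappa)$ there. So it has a lower bound in $j(\bE)$. Choose a generic
$E^*$ containing this bound and lift again to
\[
j\colon V[G_\kappa*E]\to M[G^**E^*].
\]
The poset $\bC_I*\dot\bL$ is $\kappa$-c.c.\ in $V[G_\kappa*E]$, so $j$ maps each of its
maximal antichains pointwise onto a maximal antichain. Choose $g^**H^*$ generic for
$j(\bC_I*\dot\bL)$ and containing $j(c,\dot\ell)$. Its preimage $g*H$ is generic over
$V[G_\kappa*E]$, and we obtain
\[
j\colon V[G_\kappa*E][g][H]\to M[G^**E^*][g^*][H^*].
\]

Put $U_M=M[G_\kappa*E][g]$ and $U^*_M=M[G^**E^*][g^*]$. The map $j\res I$ lies in $M$
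and identifies $g$ with $g^*\res j[I]$. By Lemma \ref{verify_lem}, applied in $M$ with
$\gamma=\kappa+1$, the model $U_M^*$ is an admissible extension of $U_M$.

By the closure of $M$, both $\bL$ and $j\res\bL$ lie in $U_M$, and $\vec d$ lies in
$U_M[H]$. The poset $j(\bL)$ is $\lambda$-c.c.\ in $U_M^*$. If $X\in U_M$ is a maximal
antichain of $\bL$, then $j[X]=j(X)$ is a maximal antichain of $j(\bL)$. So Lemma
\ref{transfer_lem} applies to $j[\bL]\subseteq j(\bL)$.

Write $j(\vec d)=\langle d^*_x\rangle_x$, and let
\[
d=\{\xi<\theta\colon j(\xi)\in d^*_{j[\theta]}\}\in U_M^*[H^*].
\]
Let $D=P_\kappa(\theta)^V$. By $\kappa$-covering, $D$ is $\kappa$-directed in $U_M$. For
$a\in D$ we have $j(a)=j[a]$, and thinness gives $j(\Lev_a)=j[\Lev_a]$. Hence
$d\cap a\in\Lev_a$. So $a\mapsto d\cap a$ is a thread of the system given by $\vec d$,
and Lemma \ref{transfer_lem} yields
\[
d\in U_M[H]\subseteq V[G_\kappa*E][g][H].
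\]

In the last model let $Z=\{x\in P_\kappa(\theta)\colon d_x=d\cap x\}$. By the definition
of $d$ we have $j[\theta]\in j(Z)$. Let $C$ be a club in $P_\kappa(\theta)$ in that
model. Then $j[C]$ belongs to $U^*_M[H^*]$, where it is a directed subset of $j(C)$ of
size $<j(\kappa)$ with union $j[\theta]$. So $j[\theta]\in j(C)$, and by elementarity
$Z$ meets $C$. Thus $d$ is an ineffable branch, a contradiction.
\end{proof}

We return to $V[G]$. Let $\bL$ be $\lambda$-c.c.\ there, let $H$ be $\bL$-generic, and
let $\vec d\in V[G][H]$ be a thin list on $P_\kappa(\theta)$. Obtain $U$ by forcing with
$\bE\cap G$, taking the generic to be generic over $V[G][H]$.

By Easton's Lemma, $\bL$ is $\lambda$-c.c.\ in $U$. So every set of fewer than $\kappa$
ordinals in $U[H]$ has an $\bL$-name of size $<\kappa$, and this name lies in $V[G]$.
Therefore $P_\kappa(\theta)$ is the same in $U[H]$ as in $V[G][H]$, and $\vec d$ is a
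thin list in $U[H]$. By Claim \ref{lift_claim} it has an ineffable branch $d\in U[H]$.

The singletons $\{d\cap a\}$, for $a\in P_\kappa(\theta)^{V[G]}$, form a narrow
subsystem of the system given by $\vec d$. By (\ref{structure_eq}) we may apply Lemma
\ref{main_lem} with $W=V[G]$ and $\bQ=\bE\cap G$. It shows that $d\in V[G][H]$. The set
$\{x\colon d_x=d\cap x\}$ is stationary in $U[H]$, and hence in $V[G][H]$. So $d$ is an
ineffable branch in $V[G][H]$, which proves (b).
\end{proof}

\begin{cor}
If the existence of infinitely many supercompact cardinals is consistent, then it is
consistent that every c.c.c.\ poset forces $\ITP(\aleph_n)$, and in particular
$\TP(\aleph_n)$, for all $2\leq n<\omega$.
\end{cor}

\begin{proof}
Take $\mu=\aleph_0$ in Theorem \ref{global_theorem}.
\end{proof}

Over this model one may therefore specialize all $\aleph_1$-Aronszajn trees, or carry
out any other c.c.c.\ construction, without anticipating it and without losing the tree
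property at any $\aleph_n$ with $n\geq2$.

\begin{remark}
We do not know whether $\SATP(\aleph_2)$, the statement that $\aleph_2$-Aronszajn trees
exist and are all special, can likewise be made indestructible under all c.c.c.\
forcing. Our argument does not apply to the specializing iterations of
\cite{golshani_hayut, susice}, because we have no countably closed forcing which absorbs
their quotients. We also leave open whether Theorem \ref{local_theorem} holds without
the factor $\Add(\mu^+,\kappa)$.
\end{remark}

\end{document}
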